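\documentclass{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\EE}{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}
\begin{frontmatter}

\title{Coupled Electron Ion Monte Carlo for Atomic Hydrogen without a Noise Penalty}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We couple classical or path integral protons to Quantum Monte Carlo electrons by
keeping the electronic random walk as part of the state and leaving its noise
uncorrected. If the equilibrated walk runs in backflow coordinates for longer than a
fixed multiple of the inverse temperature, the protons sample a surface lying between
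the exact Born-Oppenheimer surface and the variational one. Nothing is assumed about
the distribution of the noise. For hydrogen with an arbitrarily small proton core, at
any density and temperature, we prove that the Fisher information of the walk per
proton is bounded independently of the number $N$ of protons. Observables that relax
quickly without noise therefore decorrelate in a bounded number of renewals of the
walk, whereas the penalty method needs a total walk length proportional to $N$.
The results are analytic; we do not bound the computer time of one renewal.
\end{abstract}

\begin{keyword}
Quantum Monte Carlo \sep metallic hydrogen \sep penalty method \sep backflow
\end{keyword}
\end{frontmatter}

\section{Introduction}

Coupled Electron-Ion Monte Carlo (CEIMC) samples protons at finite temperature on an
energy surface supplied by ground state Quantum Monte Carlo (QMC) \cite{cdp,pch}.
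Holzmann, Pierleoni and Ceperley \cite{hpc} applied it to atomic hydrogen with path
integral protons, relying mainly on Variational Monte Carlo (VMC) with backflow trial
functions. The noise in each energy difference is handled by the penalty method
\cite{penalty}, as it still is in later CEIMC work \cite{rillo}. That rule is exact
for Gaussian noise of known variance, which a finite run provides only approximately.
It also consumes one electronic run for each proposed move.

Several alternatives have appeared since. Langevin dynamics with noisy QMC forces
\cite{as,mouhat} moves all protons together, but needs the force covariance and has a
proton time step error of unknown sign. Potentials trained on QMC data
\cite{goswami} reach large systems at the price of a fitting error. Chen, Chewi,
Daskalakis and Rakhlin \cite{ccdr} sample with noisy gradients at a cost
polylogarithmic in the accuracy. They require independent unbiased gradients with
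light tails, and their bound contains the noise variance summed over all coordinates,
which here is proportional to the number $N$ of protons.

In this paper we show that the noise need not be corrected. For a suitable electronic
walk, its bias is an improvement of the variational energy (Theorem~\ref{t:surface}).
The walk can then be held fixed while all protons move, and it restrains each of them,
on average, by an amount independent of $N$ (Theorem~\ref{t:sum}). This removes a
factor $N$ from the number of electronic runs (Theorem~\ref{t:relax} and
Proposition~\ref{p:pen}). What we improve is the method of Ref.~\cite{hpc}. We report
no simulations and do not revise its numerical data.

The construction uses known ideas. Keeping the noise in the state is the
pseudo-marginal device \cite{lls,ar}. Exponentiating the local energy along a walk is
the basis of projector and reptation QMC \cite{cc,bm}. Coordinate warps have been used
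to follow nuclei and nodes in force calculations \cite{fu,rhijn}. Protons have been
sampled jointly with electron paths in restricted path integrals \cite{pimc}, and with
variational parameters in Ref.~\cite{mzs}. To our knowledge, the variational
guarantee for an unpenalized coupling with proton dependent nodes and the size uniform
bound for Coulomb matter are new.

\section{Method}

We use atomic units and $\beta=1/T$. There are $N$ protons $R=(R_I)$ and $N$ electrons
$r=(r_i)$ in a periodic cube of side $L$, at density $\rho=N/L^3$, with fixed twist and
spin populations. Symmetry refers to permutations of electrons of equal spin. The
Hamiltonian is $H=-\frac12\Delta_r+V$ with
\begin{equation}
V=\sum_{I<J}v(R_I-R_J)+\sum_{i<j}v(r_i-r_j)-\sum_{i,I}(v*\chi*\chi)(r_i-R_I),
\end{equation}
where $v$ is the Ewald potential of zero mean. The function $\chi\ge0$ is smooth and
radial, has unit integral, and vanishes beyond a radius $a/2$. The core size
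$0<a<L/2$ is fixed but may be arbitrarily small. The exact fermion ground state energy
is $E_0(R)$.

The trial function is an electron gas wave function $\Phi$ deformed by the protons,
\begin{equation}\label{e:trial}
\psi_R(r)=\Phi(x_1,\dots,x_N)\prod_i\frac{e^{-k_R(x_i)}}{\sqrt{\det\nabla y_R(x_i)}},
\qquad r_i=y_R(x_i).
\end{equation}
The diffeomorphism $y_R$ of the cell is the electron-proton backflow and $k_R$ is a real
electron-proton Jastrow term. Electron-electron Jastrow and backflow terms are
contained in $\Phi$. We require two properties, with constants $C_0$ and $\Lambda$
independent of $N$.

\begin{itemize}
\item[(A1)] $\Phi$ is normalized, antisymmetric, independent of $R$, Lipschitz, in
$H^2$, and smooth away from electron coincidences. Its electron gas energy
$\av{\Phi|-\frac12\Delta+\sum_{i<j}v|\Phi}$ is at most $C_0N$.
\item[(A2)] $\|(\nabla y_R)^{-1}\|^2\le\Lambda$. Both $G=y_R(x)-x$ and $G=k_R(x)$ are
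smooth and periodic in $x$ and $R$, and for $0\le j\le3$
\[
|\nabla_x^jG|+\sum_I\big(|\nabla_x^j\nabla_IG|+|\nabla_x^j\nabla_I\nabla_IG|\big)\le C_0 .
\]
\end{itemize}
An example is $G=\sum_Id(x-R_I)/[1+\sum_I\zeta(x-R_I)]$, where $\zeta>0$ and where $d$,
$\zeta$ and their derivatives are bounded by multiples of $\zeta$. For the backflow,
the amplitude of $d$ must be small enough to ensure invertibility.

The nodes of $\psi_R$ move with the protons in $r$ space, but they are fixed in $x$
space. We therefore work in $x$ space, and all derivatives with respect to $R$ are
taken at fixed $x$. With $K=\sum_ik_R(x_i)$, the VMC distribution is
$\nu\propto|\Phi|^2e^{-2K}dx$. The local energy
$E_L=\mathrm{Re}\,(H\psi_R/\psi_R)$ has mean $E_V(R)$ and finite variance $\sigma_E^2$
under $\nu$.

Let $Q$ be the law of the walk $dX=\nabla\ln|\Phi|\,ds+dB$ started from $|\Phi|^2$,
where $B$ is Brownian motion. It does not depend on $R$, and almost surely it avoids
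the nodes and the electron coincidences \cite{fot}. The walk lasts a time $t_1=t_0+t$,
of which $t_0$ is equilibration. Define
\begin{gather}
\bar E=\frac1t\int_{t_0}^{t_1}E_L(X_s)\,ds,\qquad S(R,X)=\beta\bar E+S_K,\\
S_K=K(X_{t_1})-K(X_0)-\int_0^{t_1}\Big(\tfrac12\Delta K+\nabla\ln|\Phi|\cdot\nabla K
-\tfrac12|\nabla K|^2\Big)ds .
\end{gather}
The method samples the joint distribution
\begin{equation}\label{e:joint}
\Pi(dR,dX)\propto e^{-S(R,X)}\,dR\,Q(dX),
\end{equation}
whose averages we denote by $\av{\cdot}$. One \emph{cycle} has two steps:
\begin{itemize}
\item[(i)] renew the walk, by drawing $X$ from $\Pi$ at fixed $R$;
\item[(ii)] move all protons, by drawing $R$ from $\Pi$ at fixed $X$.
\end{itemize}
The action $S$ contains no unknown normalization or variance. Either step can thus be
replaced by ordinary Metropolis moves without changing $\Pi$. Step (i) is a ground
state path integral calculation. Step (ii) needs no determinants, because
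$\nabla_i\Phi/\Phi$ and $\nabla_i\nabla_i\Phi/\Phi$ along the walk are independent of
$R$ and can be stored.

By It\^o's formula, $S_K=\int\nabla K\cdot dB+\frac12\int|\nabla K|^2ds$. By Girsanov's
theorem, $e^{-S_K}Q$ is then the law of the walk with drift $\nabla\ln|\Phi|-\nabla K$.
This is a VMC walk, reversible for $\nu$, with Dirichlet form
$\cE(f)=\frac12\int|\nabla_xf|^2d\nu$. Writing $\EE_R$ for its expectation, the protons
in (\ref{e:joint}) are distributed exactly as $e^{-\beta F(R)}$, where
\begin{equation}
F(R)=-T\ln\EE_R\,e^{-\beta\bar E}.
\end{equation}

Let $m_s$ be the density of $X_s$ relative to $\nu$ in the VMC walk. The residual
equilibration error is $\eta=\|m_{t_0}-1\|_{L^2(\nu)}$. It is nonincreasing in $t_0$,
and tends to zero if the walk is ergodic up to permutations. If $k_R=0$, the trial
function is normalized and screens the protons through its Jacobian. Then $S_K=0$ and
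$\eta=0$, and we take $t_0=0$.

\section{Results}

\subsection*{Comparison with the VMC energy surface}

\begin{theorem}\label{t:surface}
If $t\ge\Lambda\beta$, then for every configuration of distinct protons
\begin{equation}
E_0-\tfrac12T\ln(1+\eta^2)\le F\le E_V+\eta\,\sigma_E .
\end{equation}
In particular, $\eta=0$ gives $E_0\le F\le E_V$, and then $F<E_V$ unless $\sigma_E=0$.
\end{theorem}

Call $f$ a test function if it is real, smooth, periodic and symmetric, with
$\int f^2d\nu=1$. Then $\Psi=f\psi_R/\|\psi_R\|$ is a normalized fermion state.
Integration by parts and (A2) bound its energy,
\begin{equation}\label{e:energy}
\av{H}_\Psi=\int\big(E_Lf^2+\tfrac12|\nabla_rf|^2\big)d\nu
\le\int E_Lf^2d\nu+\Lambda\,\cE(f).
\end{equation}
We also need a standard Feynman-Kac estimate.

\begin{lemma}\label{l:fk}
Let $W\in L^1(\nu)$ be symmetric, with $\cE(f)+\int Wf^2d\nu\ge w$ for all test
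functions. Then
\[
\EE_R\exp\Big(-\int_{t_0}^{t_1}W(X_s)\,ds\Big)\le(1+\eta^2)^{1/2}e^{-wt}.
\]
\end{lemma}

\begin{proof}
Replacing $W$ by $W_n=\max(W,-n)$ preserves the hypothesis. The inequality extends to
bounded symmetric $f$ in the form domain by uniformly bounded smooth approximation,
and to unbounded ones by truncation. The Feynman-Kac semigroup of $W_n$ is
self-adjoint with this quadratic form \cite{fot}, so its norm on symmetric functions is
at most $e^{-wt}$. The expectation is its matrix element between $m_{t_0}$ and $1$, and
$\|m_{t_0}\|^2=1+\eta^2$. Let $n\to\infty$ by monotone convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:surface}]
Put $\epsilon=\beta/t\le1/\Lambda$. By (\ref{e:energy}),
\[
\cE(f)+\epsilon\int E_Lf^2d\nu\ge\epsilon\av{H}_\Psi\ge\epsilon E_0 ,
\]
and Lemma~\ref{l:fk} gives the lower bound. Jensen's inequality gives
$F\le\EE_R\bar E$. For $s\ge t_0$,
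\[
\EE_RE_L(X_s)-E_V=\int(m_s-1)(E_L-E_V)\,d\nu\le\eta\,\sigma_E ,
\]
which proves the upper bound. If $\eta=0$ and $\sigma_E>0$, the autocovariance of $E_L$
is positive by reversibility. Hence $\bar E$ is not constant, and Jensen's inequality
is strict.
\end{proof}

The proof allows for serial correlation and for the divergence of $E_L$ at the nodes.
For $\eta=0$ it follows that the free energy of the protons also lies between its exact
Born-Oppenheimer value and its VMC value.

The gain over VMC has a simple origin. Take $k_R=0$ and a positive test function $f$.
The stationary walk with additional drift $\nabla\ln f$ has relative entropy
$t\,\cE(f)+\int f^2\ln f^2d\nu$ with respect to $Q$. The Gibbs variational principle
gives
\begin{equation}
F\le\int E_Lf^2d\nu+\frac t\beta\,\cE(f)+T\int f^2\ln f^2\,d\nu .
\end{equation}
For $y_R(x)=x$ and $t=\beta$, the first two terms are the energy of $f\psi_R$. Up to a
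term proportional to $T$, the noise then supplies every many-body Jastrow correction,
as a projector calculation would. The penalty method cancels this correction.

\subsection*{A sum rule for the electronic noise}

A frozen walk restrains the protons in step (ii). The restraint is measured by the
Fisher information of the walk about $R$, the $3N\times3N$ matrix
\begin{equation}
\mathcal I(R)=\Cov(\nabla_RS\,|\,R).
\end{equation}

\begin{theorem}\label{t:sum}
Assume (A1) and (A2), and fix a ratio $t/\beta>\Lambda$. For all $N$ and $T$,
\begin{equation}\label{e:sum}
\av{\tr\mathcal I}\le\av{|\nabla_RS|^2}=\av{\Delta_RS}\le CN(1+t_1),
\end{equation}
where $C$ depends only on $\rho$, $\chi$, $C_0$, $\Lambda$ and $t/\beta$.
\end{theorem}

No electronic gap or decay of correlations is assumed, so the bound covers both the
liquid and the solid metal.

\begin{proof}
Below, $C$ denotes varying constants of the stated kind. For almost every walk,
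$e^{-S}$ is smooth and periodic in $R$; it vanishes to all orders where two protons
meet. Hence $\int|\nabla_RS|^2e^{-S}dR=\int\Delta_RS\,e^{-S}dR$. Define
\[
Z_\lambda=L^{-3N}\int dR\int Q(dX)\,e^{-S+\lambda\Delta_RS}.
\]
If $Z_\lambda$ is finite for some $\lambda>0$, the positive part of $\Delta_RS$ is
integrable. Fubini's theorem and Jensen's inequality then give
\begin{equation}\label{e:jensen}
\av{\tr\mathcal I}\le\av{|\nabla_RS|^2}=\av{\Delta_RS}
\le\lambda^{-1}\ln(Z_\lambda/Z_0).
\end{equation}
We first show that the energy controls $\Delta_RE_L$, and then bound $Z_\lambda$ and
$Z_0$.

\emph{Step 1: the Coulomb energy.} We use Onsager's smearing and Ruelle's cell counting
\cite{onsager,ruelle}. Let $z_\alpha=\pm1$ and $Y_\alpha$ be the charges and positions
of all $2N$ particles. Put $\chi_\alpha=\chi(\cdot-Y_\alpha)$ and
\[
q=\sum_\alpha z_\alpha\chi_\alpha,\quad n=\sum_\alpha\chi_\alpha,\quad\phi=v*q,\quad
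v_0=\frac1r-\chi*\chi*\frac1r .
\]
By Newton's theorem $v_0\ge0$, and $v_0=0$ for $r\ge a$. Let
$V_l=\|\nabla\phi\|_2^2/8\pi$, let $V_s$ be the sum of $v_0$ over pairs of like charges,
and set $U=V_l+V_s+N$. Then $V=U-c_N$, where
\[
c_N=N+N(v*\chi*\chi)(0)+N(N-1)L^{-3}\!\int v_0,\qquad 0\le c_N\le CN .
\]

Divide the box into cubes of a size independent of $N$, small enough that $v_0\ge1$ for
any two points in one cube. For each species, the squared occupation numbers sum to at
most $2U$. Consequently, for any fixed distance $\ell$,
\begin{equation}\label{e:pairs}
\#\{\text{like pairs closer than }\ell\}\le C_\ell\,U,\qquad\|n\|_2^2\le CU .
\end{equation}

Let $p$ run over the $3N$ proton coordinates. By (A2), $\sum_p|\partial_pY_\alpha|^2$
and $|\Delta_RY_\alpha|$ are bounded. We have $\partial_pq=-\nabla\cdot j_p$ with
$j_p=\sum_\alpha z_\alpha\chi_\alpha\partial_pY_\alpha$, and $\sum_p|j_p|^2\le Cn^2$ by
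Minkowski's inequality. Likewise $\Delta_Rq=-\nabla\cdot j+\nabla\nabla:M$, where
\[
j=\sum_\alpha z_\alpha\chi_\alpha\Delta_RY_\alpha,\qquad
M=\sum_{\alpha,p}z_\alpha\chi_\alpha\,\partial_pY_\alpha\otimes\partial_pY_\alpha
\]
are bounded by $Cn$. Since $\|\nabla\nabla\phi\|_2=4\pi\|q\|_2\le4\pi\|n\|_2$,
\[
\Delta_RV_l\le4\pi\sum_p\|j_p\|_2^2+\int\phi\,\Delta_Rq
\le C\|n\|_2\big(\|n\|_2+\|\nabla\phi\|_2\big)\le CU .
\]

In $V_s$, a proton pair contributes $2\Delta v_0=8\pi\chi*\chi$, which is bounded and
has range $a$. For an electron pair with separation $D=y_R(x_i)-y_R(x_j)$, (A2) gives
$\sum_p|\partial_pD|^2\le C|D|^2$ and $|\Delta_RD|\le C|D|$. Thus
$\Delta_Rv_0(D)\le C/|D|\le C(v_0(D)+1)$ for $|D|\le a$, and it vanishes otherwise.
Together with (\ref{e:pairs}), this proves
\begin{equation}\label{e:coul}
\Delta_RV\le CU .
\end{equation}

We shall also need to compare $U$ with and without backflow:
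\begin{equation}\label{e:warp}
U(y_R(x),R)\le C\,U(x,R).
\end{equation}
For $V_s$ this follows from $|D|\ge\Lambda^{-1/2}|x_i-x_j|$ and (\ref{e:pairs}). For
$V_l$, move each electron along the segment from $x_i$ to $y_R(x_i)$, of length at most
$C_0$. The change of $q$ is the divergence of a sum of bounded currents, each supported
within $a+C_0$ of one $x_i$. By (\ref{e:pairs}), this sum has squared norm at most
$C\,U(x,R)$, which proves (\ref{e:warp}).

\emph{Step 2: the kinetic energy.} By the chain rule,
$E_L-V=\mathrm{Re}\sum_i\mathcal A_i\Phi/\Phi$, where $\mathcal A_i$ is a second order
differential operator in $x_i$ with real coefficients. By (A2), both
$\mathcal B_i=\mathcal A_i$ and $\mathcal B_i=\Delta_R\mathcal A_i$ have bounded
coefficients, and their leading coefficients have bounded gradients. One integration by
parts gives, for real smooth periodic $g$,
\begin{equation}\label{e:kin}
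\Big|\sum_i\int g^2\Phi^*\mathcal B_i\Phi\,dx\Big|
\le C\int\big(g^2|\nabla\Phi|^2+|\Phi|^2|\nabla g|^2+Ng^2|\Phi|^2\big)dx .
\end{equation}
The nodal singularity has disappeared from the right side.

For a test function $f$, take $g\propto fe^{-K}$ with $\|g\Phi\|_2=1$. Since
$|\nabla K|^2\le CN$, we have $\int|\Phi|^2|\nabla g|^2\le C(\cE(f)+N)$. Next,
$g\nabla\Phi=\nabla(g\Phi)-\Phi\nabla g$, and
$g\Phi=\Psi\prod_i\sqrt{\det\nabla y_R(x_i)}$ implies
$\|\nabla(g\Phi)\|_2^2\le C(\|\nabla_r\Psi\|_2^2+N)$. Finally,
\[
\av{H}_\Psi+c_N=\tfrac12\|\nabla_r\Psi\|_2^2+\av{U}_\Psi\ge N .
\]
Equations (\ref{e:coul}) and (\ref{e:kin}) therefore yield
\begin{equation}\label{e:form}
\int(\Delta_RE_L)f^2d\nu\le C\big(\cE(f)+\av{H}_\Psi+c_N\big).
\end{equation}

\emph{Step 3: upper bound on $Z_\lambda$.} With $\epsilon=\beta/t$, choose $\theta>1$
such that $\theta\epsilon\Lambda<1$. Let
$W=\theta\epsilon(E_L-\lambda\Delta_RE_L)$, which is in $L^1(\nu)$ by (A1). By
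(\ref{e:energy}) and (\ref{e:form}),
\begin{multline*}
\cE(f)+\int Wf^2d\nu\ge(1-\theta\epsilon\Lambda-\theta\epsilon\lambda C)\,\cE(f)\\
+\theta\epsilon(1-\lambda C)\big(\av{H}_\Psi+c_N\big)-\theta\epsilon c_N .
\end{multline*}
Fix $\lambda>0$, independent of $N$ and $T$, so that the first two terms are
nonnegative. Since $|K|\le C_0N$, we have $1+\eta^2\le e^{CN}$. Lemma~\ref{l:fk} then
gives $\EE_R\,e^{-\int W}\le e^{CN(1+t)}$.

In terms of the Brownian motion $B'=B+\int\nabla K\,ds$ of the VMC walk,
\[
\Delta_RS_K=\int_0^{t_1}\nabla\Delta_RK\cdot dB'
+\int_0^{t_1}\sum_p|\partial_p\nabla K|^2ds .
\]
By (A2), the second term and the quadratic variation of the first are at most $CNt_1$.
Each fixed exponential moment of $\Delta_RS_K$ is therefore at most $e^{CNt_1}$.
H\"older's inequality with exponent $\theta$ gives, uniformly in $R$,
\begin{equation}\label{e:upper}
\EE_R\,e^{-\beta\bar E+\lambda\Delta_RS}\le e^{CN(1+t_1)} .
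\end{equation}
The same bound holds for $Z_\lambda$, which is the average of the left side over $R$.

\emph{Step 4: lower bound on $Z_0$.} By Jensen's inequality, $-\ln Z_0$ is at most the
mean of $S$ for uniform $R$ and for $X$ drawn from $Q$. The mean of $S_K$ is at most
$CNt_1$. Since $Q$ is stationary, the mean of $\bar E$ at given $R$ is
$\int E_L|\Phi|^2dx$. By (\ref{e:kin}) with $g=1$ and by (\ref{e:warp}), this is at most
\[
C\int\big(\tfrac12|\nabla\Phi|^2+U(x,R)|\Phi|^2\big)dx .
\]
The uniform average over $R$ removes every interaction involving a proton. The integral
becomes the electron gas energy plus $c_N$, which is at most $CN$ by (A1). Thus
$-\ln Z_0\le CNt_1$, and (\ref{e:jensen}) completes the proof.
\end{proof}

Our constant is not optimized and grows as $a\to0$. The sum rule itself is much
sharper. For a trial function independent of $R$, Poisson's equation turns it into
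$\av{\tr\mathcal I}\le4\pi\beta\rho N\,g_{ep}(0)$, where $g_{ep}(0)$ is the
electron-proton pair correlation averaged over the core and along the walk.

\subsection*{Comparison with the penalty method}

Let $A=(A_\mu)$ be a family of proton observables with total variance
$\cV=\sum_\mu\Var A_\mu$. Its mean autocorrelation time in a stationary chain
$R^0,R^1,\dots$ is
\[
\tau=\cV^{-1}\sum_\mu\sum_{n\ge0}\Cov\big(A_\mu(R^0),A_\mu(R^n)\big).
\]
Any bound on $\tau$ must allow for the physical relaxation of the protons. We describe
it by vector fields $b_\mu(R)$ such that
\begin{equation}\label{e:field}
\Cov(A_\mu,h)=\av{b_\mu\cdot\nabla h}
\end{equation}
for all bounded $h(R)$ with square integrable gradient. These fields depend only on
$A$ and $e^{-\beta F}$. The least possible $\av{|b_\mu|^2}$ is the time integral of the
autocovariance of $A_\mu$ in noise free overdamped Langevin dynamics with unit
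diffusion constant. Let $\kappa$ be the supremum over $R$ of the operator norm of the
matrix with columns $b_\mu$.

\begin{theorem}\label{t:relax}
Under the hypotheses of Theorem~\ref{t:sum}, the autocorrelation time in cycles obeys
\begin{equation}\label{e:tau}
\tau\le1+\frac1\cV\sum_\mu\av{b_\mu\cdot\mathcal I\,b_\mu}
\le1+C(1+t_1)\,\kappa^2\,\frac N\cV .
\end{equation}
\end{theorem}

The first inequality is a form of the known relation between Gibbs sampling and missing
information \cite{lwk,sr}. The independence of $N$ comes from Theorem~\ref{t:sum}.

\begin{proof}
For a function $g$ of the walk, let $\mathcal Tg$ be its conditional mean at given $R$.
One cycle acts on functions of $R$ as $\mathcal T\mathcal T^*$. For centered $A_\mu$,
the spectral theorem gives
\[
\sum_{n\ge1}\av{A_\mu(\mathcal T\mathcal T^*)^nA_\mu}
=\sup_g\big\{2\av{A_\mu\mathcal Tg}-\av{g(1-\mathcal T^*\mathcal T)g}\big\},
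\]
where bounded $g$ suffice. The last average equals $\av{\Var(g|R)}$. Since $\nabla_RS$
is square integrable, $\mathcal Tg$ has the weak gradient $-\Cov(g,\nabla_RS|R)$, which
is square integrable too. By (\ref{e:field}) and the Cauchy-Schwarz inequality,
\[
\av{A_\mu\mathcal Tg}\le\av{b_\mu\cdot\mathcal I\,b_\mu}^{1/2}\av{\Var(g|R)}^{1/2}.
\]
The supremum is thus at most $\av{b_\mu\cdot\mathcal I\,b_\mu}$. To finish, use
$\sum_\mu b_\mu\cdot\mathcal I\,b_\mu\le\kappa^2\tr\mathcal I$ and (\ref{e:sum}).
\end{proof}

At fixed $t_1$, the bound is independent of $N$ whenever $\kappa$ is bounded and $\cV$
is extensive. In any phase, $\kappa$ is bounded for the generalized forces
$A_\mu=\beta b_\mu\cdot\nabla F-\nabla\cdot b_\mu$, where $b_\mu$ is a smooth
displacement of bounded norm of the protons near the $\mu$-th cell of a fixed grid. In
a stable harmonic crystal, let $A$ be the displacements of the protons from the
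centroids of their neighbors. Both this map and the dynamical matrix vanish
quadratically at small wave number, so $\kappa\propto T$ and $\cV\propto NT$. With
this scaling, (\ref{e:tau}) also stays bounded as $T\to0$. For hydrodynamic modes
$\kappa$ grows with $L$, and we claim no uniform bound.

The penalty method behaves differently, even when its own assumptions hold exactly. Let
a move be proposed with density $\gamma(R,R')$, including any pre-rejection. A fresh
run of length $t(R,R')$ returns an unbiased Gaussian estimate $\delta$ of $\beta$ times
the energy difference, with known variance $\Sigma^2(R,R')$. Both $t$ and $\Sigma$ are
symmetric. The move is accepted with probability
$\min[1,(\gamma'/\gamma)e^{-\delta-\Sigma^2/2}]$, where a prime denotes the reverse move.

\begin{proposition}\label{p:pen}
Suppose that $\Sigma^2\ge\beta^2\sigma^2|A(R)-A(R')|^2/t$, and let $\bar t$ be the mean
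run length per step. For every choice of proposal, the penalty method has
\begin{equation}\label{e:pen}
\bar t\,\tau\ge\frac e4\,\beta^2\sigma^2\,\cV .
\end{equation}
\end{proposition}

\begin{proof}
Let $\pi$ be the proton distribution. Using $\min(1,z)\le\sqrt z$ and averaging over
$\delta$, the flux from $R$ to $R'$ is at most
$\sqrt{\pi\gamma\,\pi'\gamma'}\,e^{-\Sigma^2/8}$. Now
$\Sigma^2e^{-\Sigma^2/8}\le8/e$ and
$2\sqrt{\pi\gamma\,\pi'\gamma'}\le\pi\gamma+\pi'\gamma'$. The mean square change $J$ of
$A$ in one step is therefore at most $8\bar t/(e\beta^2\sigma^2)$. For a reversible
chain, the Cauchy-Schwarz inequality in the spectral representation gives
$\tau\ge2\cV/J$.
\end{proof}

The hypothesis expresses the usual behavior of correlated sampling, with $\sigma$ the
noise per unit change of $A$. For extensive $\cV$ and fixed $\sigma>0$, the walk length
per autocorrelation time is at least of order $N$ in (\ref{e:pen}). In our method it is
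$t_1\tau$. For $k_R=0$ and bounded $\kappa$ this does not grow with $N$. For
$k_R\neq0$, it can grow only through the VMC equilibration time $t_0$.

A solvable model shows the full separation. Take $3N$ independent copies of
\[
H=-\tfrac12\partial_r^2+\tfrac12\Omega^2r^2-cRr+\tfrac12k_0R^2,
\qquad\xi=\frac{c^2}{k_0\Omega^2}<1,
\]
with $\psi=e^{-\Omega r^2/2}$ and $A=R$. The time average of $r$ along the walk is
Gaussian with variance $\vartheta/(\Omega^2t)$, where
$\vartheta=1-(1-e^{-\Omega t})/(\Omega t)$. For $t=\beta$,
\[
F=\tfrac12\Omega+\tfrac12k_0(1-\vartheta\xi)R^2 .
\]
Here $\vartheta=0$ would give $E_V$ and $\vartheta=1$ would give $E_0$. A cycle
multiplies the mean of $R$ by $\vartheta\xi$. Hence $\tau=1/(1-\vartheta\xi)$, and the
first inequality in (\ref{e:tau}) is an equality. The walk length per autocorrelation
time is at most $\beta/(1-\xi)$. For the penalty method with runs no shorter than
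$1/\Omega$, we have $\vartheta\ge1/e$, and (\ref{e:pen}) gives at least
$\frac34N\beta\xi$.

\subsection*{Quantum protons and the zero temperature limit}

Represent the protons by distinguishable closed paths with $P$ slices and the primitive
action. Give slice $l$ its own walk and action $S_l$, with $\beta$ and $t$ replaced by
$\beta/P$ and $t/P$. Theorem~\ref{t:surface} applies to each slice. For $\eta=0$, the
$P$-slice free energy thus lies between those computed with $E_0$ and with $E_V$.

The sum rule also survives. At fixed proton paths the walks are independent, so
$\av{\tr\mathcal I}\le\av{|\sum_l\nabla_RS_l|^2}$. Integrate by parts along rigid
translations of each proton path. These leave the spring action unchanged, and the
right side becomes $\av{\sum_l\Delta_RS_l}$. Now use (\ref{e:jensen}) with free proton
paths in place of uniform $R$. The bound (\ref{e:upper}) holds on every slice, and
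Step~4 applies because each slice of the free paths is uniformly distributed. Hence
\begin{equation}
\frac{\av{\tr\mathcal I}}{NP}\le C\,(1+t_0+t/P).
\end{equation}
At fixed slice width $\beta/P$ and fixed $t_0$, this is independent of $N$, of the
temperature and of the proton mass. Theorem~\ref{t:relax} follows as before, with $NP$
in place of $N$ and $t_0+t/P$ in place of $t_1$. The bound on the restraint per
coordinate therefore does not deteriorate as $T\to0$, and no protonic trial function is
needed, unlike in the zero temperature calculations of Ref.~\cite{hpc}. An average over
finitely many twists is included in the same way, with one walk per twist.

\subsection*{Trial wave functions and limitations}

The class (\ref{e:trial}) differs from the trial functions of Ref.~\cite{hpc}. The two
kinds of backflow are composed rather than added, and (A2) excludes long range
electron-proton factors. Three-body terms involving two electrons and a proton enter
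only through the backflow. These restrictions serve Theorem~\ref{t:sum}. The proof of
Theorem~\ref{t:surface} applies unchanged to point protons, to any smooth symmetric
Jastrow factor, and to any smooth invertible many-body backflow that commutes with
permutations.

The surface $F$ improves on VMC, but we do not claim that it improves on a converged
fixed-node calculation. The walks are continuous, so an implementation must extrapolate
in the electronic time step, as in reptation QMC.

Finally, Theorem~\ref{t:relax} counts cycles. We have not bounded the number of local
Metropolis sweeps needed for steps (i) and (ii), and step (i) is a harder sampling
problem than a plain VMC run. The distribution (\ref{e:joint}) and
Theorems~\ref{t:surface} and \ref{t:sum} do not depend on that number. If it stays
bounded, and a determinant sweep costs $O(N^3)$, the cost per autocorrelation time
falls from order $N^4$ to order $N^3$. Whether it does so in hydrogen remains to be
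tested.

\end{document}
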